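\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rtsp}{rtsp}

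\title[Classification of singularities by initial terms of arcs]{Risometries and the classification of singularities\\ by initial terms of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the initial terms of the differences of boundedly many arcs classify complex algebraic germs of any pure dimension, up to ambient bi-Lipschitz homeomorphisms strictly tangent to the identity. In particular, these algebraic data determine the embedded topology. The same classification is the classification up to risometry, the non-archimedean equivalence underlying riso-stratifications. The main step is a finiteness principle: two semialgebraic subsets of $\RR^n$ that cannot be told apart in $5n+1$ rounds of an approximate back-and-forth game are related by a semialgebraic homeomorphism that is Lipschitz-close to the identity.
\end{abstract}

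\maketitle

\section{Introduction}

The singularity of a complex plane curve is governed by the differences of its Puiseux parametrizations. Their orders are the characteristic exponents and the contact orders, which determine the embedded topological type \cite{Zar65} and the bi-Lipschitz type \cite{PT69}. Two curve germs can therefore be compared through finitely many algebraic data, without connecting them by a family.

In higher dimension, the general criteria concern families. This is the case for Whitney's conditions, for Mostowski's Lipschitz stratifications \cite{Mos85} and their valuative versions \cite{HY18,CH21}, and for Zariski equisingularity, whose Lipschitz meaning for surfaces was studied by Neumann--Pichon \cite{NP12} and Parusi\'nski--P\u aunescu \cite{PP19}. Comparing two germs that are given separately is a different problem. Lipman \cite[\S3]{Lip00} notes the lack of a definitive notion of singularity type even for hypersurfaces, and we know of no analogue in arbitrary dimension of the criterion for curves.

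Valued fields offer a candidate. Halupczok \cite{Hal14} introduced \emph{risometries}, the bijections that preserve the leading term of every difference of points. Bradley-Williams and Halupczok \cite{BWH25} proved that the existence of a risometry is a definable condition and used this to construct riso-stratifications. Monreal \cite{Mon26} showed that these stratifications are intrinsic and functorial, and asked for a description of them outside model theory \cite[Question 1.5]{Mon26}. The risometries in this theory are arbitrary set-theoretic maps on a totally disconnected space, so it is not evident that two risometric germs are even homeomorphic. In this paper we determine what the relation means, both algebraically and metrically.

An \emph{arc} on an algebraic set $X\subset\CC^n$ is a tuple $\gamma(t)$ of convergent Puiseux series that satisfies the equations of $X$ and has $\gamma(0)=0$. Its \emph{initial term} $\ini(\gamma)$ is its lowest term $ct^q$, with $c\in\CC^n\setminus\{0\}$, and $\ini(0)=0$. Consider the following condition on two algebraic sets $X,Y\subset\CC^n$:
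\begin{itemize}
\item[$(A_N)$] For all arcs $\gamma_1,\dots,\gamma_N$ on $X$ there are arcs $\gamma'_1,\dots,\gamma'_N$ on $Y$ such that
$$\ini(\gamma_i-\gamma_j)=\ini(\gamma'_i-\gamma'_j)\qquad(0\le i<j\le N),$$
where $\gamma_0=\gamma'_0=0$. The same holds with $X$ and $Y$ exchanged.
\end{itemize}
For $N=1$ this says that the tangent cones agree as sets, and the data for $N=2$ refine Whitney's cone of secants \cite{Whi65}. A germ of homeomorphism $\varphi$ fixing $0$ is \emph{strictly tangent to the identity} if the Lipschitz constant of $\varphi-\id$ on the ball of radius $\rho$ tends to $0$ with $\rho$. Such a germ is bi-Lipschitz.

\begin{theorem}[Proved in \S\ref{ss:proofA}]\label{thm:A}
For all $n$ and $\delta$ there is an integer $N_0$ with the following property. Let $X,Y\subset\CC^n$ be algebraic sets of pure dimension through $0$, defined by polynomials of degree at most $\delta$. The following are equivalent:
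\begin{enumerate}
\item[\textbf{(1)}] Condition $(A_N)$ holds for every $N$.
\item[\textbf{(2)}] Condition $(A_{N_0})$ holds.
\item[\textbf{(3)}] Over the Hahn field $\CC(\!(t^\QQ)\!)$, some risometry of the infinitesimal neighborhood of $0$ fixes $0$ and takes $X$ to $Y$.
\item[\textbf{(4)}] Some homeomorphism of $(\CC^n,0)$ strictly tangent to the identity takes $(X,0)$ to $(Y,0)$.
\item[\textbf{(5)}] There is a homeomorphism as in (4) that is semialgebraic.
\end{enumerate}
This equivalence relation is constructible over $\QQ$ in the coefficients of the equations, and it is decidable when the coefficients are algebraic numbers.
\end{theorem}

The homeomorphisms come from a statement of real geometry. Given $X,Y\subset\RR^n$, consider the following game. In round $i$, the first player chooses either a point $x_i\in\RR^n$ or a point $y_i\in\RR^n$, and the second player chooses the other one. The second player \emph{wins with tolerance $\varepsilon$} if, for all $i$ and $j$:
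$$x_i\in X\iff y_i\in Y,\qquad |(y_i-y_j)-(x_i-x_j)|\le\varepsilon|x_i-x_j|.$$

\begin{theorem}[Proved in \S\ref{ss:real}]\label{thm:B}
Let $(X_a)_a$ be a family of subsets of $\RR^n$ definable in a polynomially bounded o-minimal structure, for instance a semialgebraic family. There are $\varepsilon_0,\alpha>0$ and a definable family $\mathcal F$ of maps $\RR^n\to\RR^n$ with the following property. If the second player wins the game of $5n+1$ rounds on $X_a,X_b$ with tolerance $\varepsilon\in(0,\varepsilon_0]$, then some homeomorphism $\varphi\in\mathcal F$ satisfies:
$$\varphi(X_a)=X_b,\qquad \Lip(\varphi-\id)\le\varepsilon^\alpha.$$
\end{theorem}

The number of rounds depends only on the dimension. The hypothesis holds whenever an arbitrary homeomorphism $\psi$ with $\Lip(\psi-\id)\le\varepsilon$ takes $X_a$ to $X_b$, so such a map can be replaced by a definable one of bounded complexity. Over a real closed valued field, the corresponding statement is that a risometry between semialgebraic sets can be replaced by a semialgebraic risometry (Corollary \ref{cor:definable}).

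We also obtain a formula for riso-triviality spaces. Monreal proved that $\rtsp_x(X)$ stabilizes the reduced tangent cone \cite[Theorem 1.2]{Mon26}. Corollary \ref{cor:rtsp} shows that $\rtsp_x(X)$ is exactly the common stabilizer of an explicit collection of degenerations of the powers $X^N$. Only their reduced structures enter, and Example \ref{ex:ridge} shows that $\rtsp_x(X)$ need not stabilize the scheme-theoretic tangent cone. This disproves \cite[Conjecture 1.8]{Mon26}.

\begin{remark}
The equivalence in Theorem \ref{thm:A} fixes the tangent cone, so it has moduli. It implies ambient bi-Lipschitz equivalence and is strictly finer. Also, the criterion and the formula for $\rtsp_x(X)$ involve no model theory, but their proofs do.
\end{remark}

From the theory of risometries, the two main theorems use only the existence of t-stratifications \cite{Hal14,CHR22}. Moving points into prescribed fibers, and inducting on a finite set that meets all non-trivial balls, are techniques of \cite{Hal14,BWH25}. The game is a metric form of the Ehrenfeucht--Fra\"iss\'e game. Our main tool, Theorem \ref{thm:selection}, is in the spirit of the Lipschitz selection theorems of Fefferman--Shvartsman \cite{FS18}. Our target sets are not convex, and we reduce to McShane's extension formula \cite{McS34} in $n$ steps.

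In \S2 we fix the setting. In \S3 we study orbits of risometry groups and prove the selection theorem. In \S4 we deduce the finiteness principle and its consequences over $\RR$. In \S5 we treat complex algebraic sets and prove Theorem \ref{thm:A}. In \S6 we give two examples and two questions.

\section{Preliminaries on Risometries, Setup and Conventions}

\subsection{The Valued Field}
Let $T$ be the theory of a polynomially bounded o-minimal expansion of the real field, with a constant for each real number. Let $K$ be a model of $T$ and $\cO\subsetneq K$ a convex subring with maximal ideal $\m$. The pairs $(K,\cO)$ are the models of a complete theory $T_{\rm conv}$ \cite{DL95}. We use the following facts.
\begin{itemize}
\item We have $\cO=k\oplus\m$ for a real closed subfield $k$, which we identify with the residue field \cite{DL95}.
\item A subset of the residue field or of the value group that is definable in $(K,\cO)$ is a finite union of points and intervals \cite{vdD97}.
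\item Every model of $T_{\rm conv}$ has a spherically complete elementary extension \cite[Theorem 1 and \S4]{BWH21}.
\end{itemize}
We assume that $K$ is spherically complete. In the semialgebraic case one may take $K=\RR(\!(t^\QQ)\!)$.

Unless $(K,\cO)$ is mentioned, \emph{definable} means definable with parameters in the o-minimal structure $K$, \emph{without the valuation}. We write $|\cdot|$ for the $K$-valued Euclidean norm, and
$$a=O(b)\iff|a|\in|b|\cO,\qquad a=o(b)\iff|a|\in|b|\m,\qquad a\sim b\iff a-b=o(b).$$
Thus $a=o(0)$ means $a=0$, and $\sim$ is equality of leading terms. By convention, $a=o(\infty)$ always holds.

A \emph{ball} is a closed ball $D(x,r)=x+r\cO^n$, an open ball $x+r\m^n$, where $r>0$, or $D(x,\infty)=K^n$. Euclidean balls are always called Euclidean. The \emph{residue classes} of a closed ball $D(x,r)$ are the open balls of radius $r$ inside it. They are labeled by $k^n$ through $x'\mapsto\res((x'-x)/r)$.

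\subsection{Risometries and Triviality}
A map $\varphi$ from a subset of $K^n$ to $K^n$ is \emph{risometric} if $\varphi(x)-\varphi(x')\sim x-x'$ for all $x,x'$. A \emph{risometry} is a risometric bijection between balls. A \emph{coloring} is a definable map $\chi$ from $K^n$ to a finite set, and we identify a definable set with its indicator function. We write $(\chi,B)\cong(\chi',B')$ if there is a risometry $\varphi\colon B\to B'$ with $\chi'\circ\varphi=\chi$. We write $(\chi,B,x)\cong(\chi',B',y)$ if in addition $\varphi(x)=y$.

\begin{lemma}\label{lem:glue}
Let $B$ be a ball, $x\in B$ and $y\in K^n$.
\begin{enumerate}
\item A risometric map $\varphi$ on $B$ with $\varphi(x)=y$ has image $B+y-x$.
\item The open balls $C=\{x'\mid x'-x\sim c\}$, $c\ne0$, contained in $B$ partition $B\setminus\{x\}$. If $(\chi,C)\cong(\chi',C+y-x)$ for each of them, then $(\chi,B,x)\cong(\chi',B+y-x,y)$. This applies if every closed Euclidean ball $Q\subset B$ centered at $x$ carries a color-preserving risometric map sending $x$ to $y$.
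\item If $B$ is closed, any risometries $C\to C+y-x$ of its residue classes together form a risometry. A risometry of any ball onto itself extends by the identity to a risometry of $K^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $w\in B+y-x$, the map $z\mapsto z-\varphi(z)+w$ is a strict contraction of the spherically complete ultrametric space $B$. It has a fixed point by \cite{PC90}.

(2) If $x'$ and $x''$ lie in different pieces, then $x'-x$ and $x''-x$ are $O(x'-x'')$. At these points the glued map differs from the translation by $y-x$ by $o(x'-x)$ and $o(x''-x)$, so it is risometric. The last sentence follows from (1), since each $C$ lies in some $Q$. Part (3) follows from the same estimate.
\end{proof}

\begin{definition}
Let $v\in k^n\setminus\{0\}$. A coloring $\chi$ is \emph{$v$-trivial} on a ball $B$ if there is a risometry $\psi\colon B\to B$, called a \emph{straightener}, such that $\chi\circ\psi$ is constant on the intersection of $B$ with each line parallel to $v$. It is \emph{trivial} on $B$ if it is $v$-trivial for some $v$.
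\end{definition}

Being $v$-trivial is preserved by $\cong$ and passes to smaller balls. The next statement is the part of the existence of t-stratifications that we need. It is due to Halupczok \cite{Hal14}, and holds in our setting by \cite[\S5.5 and Theorem 6.3.4]{CHR22}.

\begin{theorem}\label{thm:tstrat}
For every coloring $\chi$ there is a finite set $S\subset K^n$ such that $\chi$ is trivial on every ball disjoint from $S$.
\end{theorem}

A \emph{cylinder} is a coloring of the form $c\circ p$, where $p$ is the orthogonal projection onto an affine hyperplane $H$ with normal vector in $k^n$, and $c$ is a coloring of $H$.

\begin{lemma}\label{lem:cylinder}
If $\chi$ is trivial on $B$, then $(\chi,B)\cong(\chi',B)$ for some cylinder $\chi'$.
\end{lemma}
\begin{proof}
Let $\psi$ be a straightener for $v$, and let $H$ be orthogonal to $v$ and meet $B$. The map $q=p\circ\psi^{-1}$ is risometric on $H\cap B$, hence a bijection of $H\cap B$, and $\chi\circ\psi\circ q=\chi$ there. Then $z+sv\mapsto\psi(q(z)+sv)$ is a risometry of $B$ taking $\chi\circ p$ to $\chi$.
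\end{proof}

\subsection{Halos}
We borrow a term from non-standard analysis. A \emph{halo} is a set of the form $\{a\in K^m\mid f(a)\in\m\}$ with $f\colon K^m\to K$ definable.

\begin{lemma}\label{lem:halo}
\begin{enumerate}
\item Definable sets and the relations $a=o(b)$ and $a\sim b$ are halos. Halos are stable under finite unions and intersections, definable preimages, and the quantifiers $\exists$ and $\forall$ over $K$. These operations introduce no new parameters.
\item If $Q$ is definable and a halo $H\subset Q\times K^n$ has non-empty fibers, then $H$ contains the graph of a definable map on $Q$.
\item A definable subset of $K$ containing all positive units of $\cO$ contains a positive element of $\m$. A halo in $K$ containing all $M\in\cO$ with $M\ge1$ contains some $M>\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $0\le f\le1$. Unions, intersections, $\exists$ and $\forall$ correspond to $\min$, $\max$, $\inf$ and $\sup$, and the other claims of (1) are immediate. For (2), fix a positive $\eta\in\m$ and choose $y$ definably with $f(x,y)<\inf_{y'}f(x,y')+\eta$. The first claim of (3) holds because the positive units have no infimum in $K$. For the second, apply the first to $\{\varepsilon>0\mid f(1/\varepsilon)\le\varepsilon\}$.
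\end{proof}

\section{Orbits of Risometries and Definable Selections}

In this section $\chi$ is a coloring of $K^n$ and $G$ is the group of risometries of $K^n$ that preserve $\chi$. We assume that \emph{the orbit relation $y'\in Gy$ is a halo}. Theorem \ref{thm:game} will show, by an induction using this section, that the assumption always holds.

\subsection{Directions of Orbits}
An element of $G$ that preserves a closed ball $D=D(y,r)$ translates the labels of its residue classes. The translations obtained form a group, which does not depend on $y\in D$:
$$W(D)=\{\res((y'-y)/r)\mid y'\in Gy\cap D\}\subset k^n.$$
For $v\in W(D)$, the set of $\lambda\in k$ with $\lambda v\in W(D)$ is a non-zero subgroup definable in $(K,\cO)$, so it is all of $k$. Hence $W(D)$ is a linear subspace, independent of the choice of $r$.

\begin{lemma}\label{lem:W}
A vector $v\ne0$ lies in $W(D)$ if and only if $\chi$ is $v$-trivial on $D$. In particular, $D'\subset D$ implies $W(D)\subset W(D')$.
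\end{lemma}
\begin{proof}
Given a straightener $\psi$ and $s\in r\cO$, put $g_s(x)=\psi(\psi^{-1}(x)+sv)$ on $D$ and extend by the identity. Then $g_s\in G$ and
\begin{equation}\label{eq:flow}
g_s(x)-g_{s'}(x)\sim(s-s')v\qquad(x\in D),
\end{equation}
so $v\in W(D)$.

Conversely, let $v\in W(D)$. For each $\lambda\in k$ choose $h_\lambda\in G$ inducing the translation by $\lambda v$. Let $C$ be a residue class of $D$, and $L$ a line parallel to $v$ that meets $C$. By Theorem \ref{thm:tstrat}, the pair $(\chi,L)$ is trivial on $h_\lambda(C)$ for some $\lambda$. Since $L$ meets this ball, the direction of triviality is that of $L$. Thus $\chi$ is $v$-trivial on $h_\lambda(C)$, and hence on $C$.

Now choose one class $C$ on each line of labels parallel to $v$, and a straightener $\psi_C$ on it. The formula $\psi(c+\lambda rv)=h_\lambda(\psi_C(c))$, for $c\in C$ and $\lambda\in k$, defines a straightener on $D$.
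\end{proof}

\begin{lemma}\label{lem:slide}
Let $\Pi$ be an orthogonal projector of $K^n$ such that the image of $\res\Pi$ lies in $W(D)$. For all $y,z\in D$ there is $y'\in Gy\cap D$ with $\Pi(y'-z)=0$.
\end{lemma}
\begin{proof}
Take an orthonormal basis $v_1,\dots,v_d$ of the image of $\res\Pi$, and maps $g^i_s$ satisfying \eqref{eq:flow} for $v_i$. Put $h(s)=g^1_{s_1}\cdots g^d_{s_d}(y)$ for $s\in(r\cO)^d$. Then
$$h(s)-h(s')=\sum_i(s_i-s'_i)v_i+o(s-s').$$
So $s\mapsto(\langle\Pi(h(s)-z),v_i\rangle)_i$ is a risometric map of $(r\cO)^d$ to itself. It takes the value $0$ by Lemma \ref{lem:glue}(1). The vectors $\Pi v_i$ span the image of $\Pi$, so $\Pi(h(s)-z)=0$ for this $s$.
\end{proof}

\subsection{The Selection Theorem}
Let $Q\subset K^n$ be definable. We call $\cR\subset Q\times K^n$ \emph{pairwise solvable} if for all $x,x'\in Q$ there are $y\in\cR(x)$ and $y'\in\cR(x')$ with $y-y'\sim x-x'$. A \emph{selection} of $\cR$ is a map $\varphi$ on $Q$ with $\varphi(x)\in\cR(x)$ for all $x$.

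\begin{lemma}\label{lem:convex}
Let $\cS\subset Q\times K^n$ be a pairwise solvable halo. Suppose that each fiber contains, together with any two distinct points $w,w'$, the ball $D(w,|w-w'|)$. Then $\cS$ has a definable risometric selection.
\end{lemma}
\begin{proof}
Take any definable selection $x\mapsto x+u(x)$. Call $s\ge0$ \emph{admissible} at $x$ if $\cS(x)$ contains the closed Euclidean ball of radius $s$ around $x+u(x)$. This is a halo condition, say $h(x,s)\in\m$, and it is stable under multiplying $s$ by positive elements of $\cO$. For $\varepsilon>0$ put
$$\sigma_\varepsilon(x)=\sup\big(\{0\}\cup\{s\ge0\mid|h(x,s)|\le\varepsilon\}\big)\in K\cup\{\infty\}.$$
If $\varepsilon$ is a unit, then $\sigma_\varepsilon(x)$ bounds all admissible radii, so pairwise solvability gives
$$|u(x)-u(x')|\le\sigma_\varepsilon(x)+\sigma_\varepsilon(x')+\varepsilon|x-x'|\qquad(x,x'\in Q).$$
By Lemma \ref{lem:halo}(3), this also holds for some positive $\varepsilon\in\m$, which we fix. Write $\sigma=\sigma_\varepsilon$. If $\sigma(x)$ is finite, it is admissible. If it is infinite, then $\cS(x)=K^n$.

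If $\sigma$ is infinite everywhere, take the identity. Otherwise define, coordinate by coordinate,
$$\tilde u_i(x)=\inf_{x'\in Q}\big(u_i(x')+\sigma(x')+\varepsilon|x-x'|\big).$$
Where $\sigma(x)$ is finite we have $|\tilde u_i(x)-u_i(x)|\le\sigma(x)$. Hence $\tilde u_i$ is finite and $\varepsilon$-Lipschitz on $Q$, and $x\mapsto x+\tilde u(x)$ is the required selection.
\end{proof}

\begin{theorem}\label{thm:selection}
Let $\cR\subset Q\times K^n$ be a pairwise solvable halo, each of whose fibers is a $G$-orbit. Then $\cR$ has a definable risometric selection.
\end{theorem}
\begin{proof}
Let $\cT_d$ be the set of triples $(y,r,P)$ where $r>0$ and $P$ is an orthogonal projector of rank $d$ whose residue has image in $W(D(y,r))$. It is a halo, because the last condition says that for every $w$ with $|w|\le1$ there is $y'\in Gy$ with $y'-y-rPw=o(r)$. Define
$$y\approx_dy'\iff y=y'\ \text{ or }\ \dim W(D(y,|y-y'|))\ge d.$$
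This is a halo. By Lemma \ref{lem:W} it is an equivalence relation whose classes have the property required of the fibers in Lemma \ref{lem:convex}.

For $0\le d\le n$ we construct a definable risometric map $\varphi_d$ on $Q$ such that each $\varphi_d(x)$ is $\approx_d$-equivalent to a point of $\cR(x)$. This suffices: a ball with $W(D)=k^n$ lies in one orbit by Lemma \ref{lem:slide}, so $\varphi_n$ is a selection. We start with $\varphi_0=\id$. Given $\varphi_d$ with $d<n$, we write $z=\varphi_d(x)$ and $z'=\varphi_d(x')$.

\emph{Step 1: a scale.} Choose definably $y_0(x)\in\cR(x)$ with $y_0(x)\approx_dz$, and put $r(x)=|y_0(x)-z|$. By Lemma \ref{lem:halo}(3), there is $M>\cO$ such that $\dim W(D(z,Mr(x)))\ge d$ for all $x$ with $r(x)>0$. Put
$$R(x)=\sup_{x'\in Q}\Big(Mr(x')-\tfrac12|x-x'|\Big).$$
Either $R$ is identically $\infty$, or it is finite and $\frac12$-Lipschitz. In both cases $r(x)=o(R(x))$.

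If $R(x)>0$, put $D_x=D(z,R(x))$. When $R=\infty$, we let $W(K^n)$ be the common value of $W(D)$ for all large closed balls $D$. Every closed ball $D(z,s)$ with $s\le R(x)$ lies in some $D(z',Mr(x'))$, so $\dim W(D_x)\ge d$. Call $x$ \emph{tight} if $R(x)>0$ and $\dim W(D_x)=d$.

\emph{Step 2: projectors.} We construct a definable family of orthogonal projectors $\Pi(x)$ such that, for tight $x$, the image of $\res\Pi(x)$ is $W(D_x)$ and
\begin{equation}\label{eq:Pi}
\Pi(x)-\Pi(x')=O\big(|x-x'|/R(x)\big)\quad\text{whenever } x-x'=o(R(x)).
\end{equation}
If $R=\infty$, a constant projector will do. Otherwise put $\Pi=0$ where $R=0$. Where $R>0$, choose definably $P_0(x)$ with $(z,R(x),P_0(x))\in\cT_d$, and define a symmetric matrix $P(x)$ by
$$P(x)_{ij}=\inf_{R(x')>0}\big(P_0(x')_{ij}+2|x-x'|/R(x')\big).$$
The entries of $P_0$ lie in $[-1,1]$, so only points with $|x-x'|\le R(x')$ matter. For these, $\frac23R(x)\le R(x')\le2R(x)$ and $D_{x'}=D_x$. It follows that
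$$|P(x)_{ij}-P(x'')_{ij}|\le3|x-x''|/\min(R(x),R(x''))$$
whenever $R(x),R(x'')>0$. It also follows that for tight $x$ the residue of $P(x)$ is the orthogonal projector onto $W(D_x)$.

Let $\Pi(x)$ project onto the sum of the eigenspaces of $P(x)$ with eigenvalue greater than $\frac12$. Near the set of orthogonal projectors, this operation is semialgebraic and Lipschitz with a real constant. This gives \eqref{eq:Pi}.

\emph{Step 3: adapted points.} Say that $y$ is \emph{adapted} to $x$ if
$$y\in\cR(x),\qquad y-z=o(R(x)),\qquad\text{and}\qquad\big(y\approx_{d+1}z\ \text{ or }\ \Pi(x)(y-z)=0\big).$$
Adapted points exist. If $y_0(x)\approx_{d+1}z$, take $y_0(x)$. Otherwise $r(x)>0$ and $\dim W(D(z,r(x)))=d$. Then $x$ is tight with $W(D_x)=W(D(z,r(x)))$, and Lemma \ref{lem:slide} gives an adapted point in $D(z,r(x))$.

\emph{Step 4: comparing two points.} Let $y$ and $y'$ be adapted to $x$ and $x'$. We claim that
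\begin{equation}\label{eq:pair}
\text{there are } w\approx_{d+1}y \text{ and } w'\approx_{d+1}y' \text{ with } w-w'\sim x-x'.
\end{equation}
If $R$ is finite and $R(x)=O(x-x')$, then also $R(x')=O(x-x')$. So $y-z$ and $y'-z'$ are $o(x-x')$, and $(w,w')=(y,y')$ works.

Otherwise $R(x)>0$ and $x-x'=o(R(x))$. The ball $D=D_x=D_{x'}$ contains $z,z',y,y'$. If $\dim W(D)>d$, take $(w,w')=(z,z')$. So assume that $x$ and $x'$ are tight. If $y\approx_{d+1}z$ and $y\ne z$, then Lemma \ref{lem:slide} in the ball $D(z,|y-z|)\subset D$ replaces $y$ by an $\approx_{d+1}$-equivalent adapted point with $\Pi(x)(y-z)=0$. We may therefore assume
$$\Pi(x)(y-z)=0,\qquad\Pi(x')(y'-z')=0.$$
Since $\cR$ is pairwise solvable and its fibers are orbits, there is $y''\in\cR(x')$ with $y-y''\sim x-x'$. As $z-z'\sim x-x'$, we get
$$e:=y''-y'=(y-z)-(y'-z')+o(x-x').$$
Hence $y''\in D$, and by \eqref{eq:Pi}:
$$\Pi(x')e=(\Pi(x')-\Pi(x))(y-z)+o(x-x')=o(x-x').$$
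If $e=o(x-x')$, take $(w,w')=(y,y')$. If not, then $e\ne0$ and $\Pi(x')e=o(e)$, so the unit vector $\res(e/|e|)$ is orthogonal to $W(D)$. The points $y'$ and $y''$ lie in one orbit, so this vector belongs to $W(D(y',|e|))$, which also contains $W(D)$. Thus $y''\approx_{d+1}y'$, and $(w,w')=(y,y'')$ works. This proves \eqref{eq:pair}.

Finally, let $\cS(x)$ be the set of points $\approx_{d+1}$-equivalent to a point adapted to $x$. Then $\cS$ is a halo. By \eqref{eq:pair} it is pairwise solvable, and by \eqref{eq:pair} with $x=x'$ each fiber is a single $\approx_{d+1}$-class. Lemma \ref{lem:convex} gives $\varphi_{d+1}$.
\end{proof}

\section{A Finiteness Principle for Risometries}

\subsection{Back-and-Forth Equivalence}
Let $\chi,\chi'$ be colorings of $K^n$ and $r\in K_{>0}\cup\{\infty\}$. We write
$$(\chi,x_0)\equiv^r_\ell(\chi',y_0)$$
if the second player has a winning strategy in the following game of $\ell$ rounds. In round $i$, the first player chooses either $x_i\in D(x_0,r)$ or $y_i\in D(y_0,r)$, and the second player chooses the other point. The second player wins if $\chi(x_i)=\chi'(y_i)$ and $x_i-x_j\sim y_i-y_j$ for $0\le i,j\le\ell$. A winning answer automatically lies in the corresponding ball.

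This is an equivalence relation. It persists when $r$ or $\ell$ decreases, and it follows from $(\chi,D(x_0,r),x_0)\cong(\chi',D(y_0,r),y_0)$. By Lemma \ref{lem:halo}(1) it is a halo, uniformly in definable families of colorings, because $x\notin D(x_0,r)$ is the halo condition $r=o(x-x_0)$.

\begin{theorem}\label{thm:game}
The orbit relation of every coloring of $K^n$ is a halo. Moreover, if $(\chi,x_0)\equiv^r_{5n}(\chi',y_0)$, then:
\begin{enumerate}
\item every definable $Q\subset D(x_0,r)$ carries a definable risometric map $\varphi$ with $\chi'\circ\varphi=\chi$;
\item $(\chi,D(x_0,r),x_0)\cong(\chi',D(y_0,r),y_0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Put $m=5(n-1)$, and let $G$ be the group of risometries preserving $\chi'$. Consider the following property of $\chi'$:
\begin{itemize}
\item[$(P_\ell)$] For all $r$, $y$ and $y'\in D(y,r)$, the relation $(\chi',y)\equiv^r_\ell(\chi',y')$ implies $y'\in Gy$.
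\end{itemize}

\emph{Step 1: if $\chi'$ satisfies $(P_\ell)$, then the theorem holds for $\chi'$ with $\ell+2$ in place of $5n$.} The orbit relation of $\chi'$ equals $\equiv^\infty_\ell$, so it is a halo. Suppose that $(\chi,x_0)\equiv^r_{\ell+2}(\chi',y_0)$. We may assume $x_0\in Q$. For $x\in Q$ put
$$\cR(x)=G\cdot\{y\mid y-y_0\sim x-x_0\ \text{ and }\ (\chi,x)\equiv^r_\ell(\chi',y)\}.$$
This is a halo. Playing $x$ and $x'$ in the first two rounds shows that it is pairwise solvable, and each fiber is a single orbit by $(P_\ell)$. Theorem \ref{thm:selection} gives (1), with $\varphi(x_0)\in Gy_0$. After composing with an element of $G$, we get a color-preserving risometric map on $Q$ that sends $x_0$ to $y_0$. Lemma \ref{lem:glue}(2) gives (2).

\emph{Step 2: a cylinder $\chi'=c\circ p$ satisfies $(P_m)$.} Suppose that $(\chi',y_0)\equiv^r_m(\chi',y'_0)$ and $y'_0\in D(y_0,r)$. We show that $(c,py_0)\equiv^r_m(c,py'_0)$ in the hyperplane $H$, which we identify isometrically with $K^{n-1}$.

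The second player follows a winning play $(y_i),(y'_i)$ in $K^n$ that projects to the play in $H$ and satisfies $y_i-y_j\sim py_i-py_j$. The same relations then hold for the $y'_i$. Suppose that the first player chooses $h\in H$, say on the first side. Take $i$ with $py_i$ nearest to $h$, and lift $h$ to $\tilde h=y_i+h-py_i$. Since $|py_i-py_j|\le2|h-py_j|$, we have $\tilde h-y_j\sim h-py_j$ for all $j$. The second player answers $\tilde h$ in $K^n$ and projects the answer. This strategy wins.

By induction, a risometry of $H\cap D(py_0,r)$ preserves $c$ and sends $py_0$ to $py'_0$. Extend it to $H$ by the identity, and take its product with a suitable translation in the normal direction. The result lies in $G$ and sends $y_0$ to $y'_0$.

\emph{Step 3: every coloring $\chi'$ satisfies $(P_{m+3})$.} We first note a consequence of Steps 1 and 2. Suppose that $(\chi',a)\equiv^r_{m+2}(\chi',a')$ and that $\chi'$ is trivial on an open ball $C'$ with $a'\in C'\subset D(a',r)$. Then
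\begin{equation}\label{eq:trivialtarget}
(\chi',C'+a-a',a)\cong(\chi',C',a').
\end{equation}
Indeed, by Lemma \ref{lem:cylinder} we may replace the right side by a cylinder. Steps 1 and 2 then apply to every closed ball inside $C'$ around the marked point, and Lemma \ref{lem:glue}(2) glues the results.

Now let $(\chi',y)\equiv^r_{m+3}(\chi',y')$ with $y'\in D(y,r)$ and $u=y'-y\ne0$. Put $D=D(y,|u|)$. For each residue class $C$ of $D$, one round of the game gives $a\in C$ and $a'\in C+u$ with $(\chi',a)\equiv^r_{m+2}(\chi',a')$. For the class of $y$ we take $(a,a')=(y,y')$.

By \eqref{eq:trivialtarget}, if $\chi'$ is trivial on $C+u$, then it is trivial on $C$. The classes $C+ju$, $j\ge0$, are distinct, and by Theorem \ref{thm:tstrat} the coloring is trivial on all but finitely many of them. Hence it is trivial on every class. So \eqref{eq:trivialtarget} gives risometries $C\to C+u$ for all $C$, and by Lemma \ref{lem:glue}(3) they glue to an element of $G$ sending $y$ to $y'$.

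Since $m+3+2=5n$, Steps 1 and 3 finish the proof.
\end{proof}

Taking $Q=K^n$ and using Lemma \ref{lem:glue}(1), we obtain the following. For colorings definable without the valuation, it strengthens the Riso-Equivalence Theorem of \cite{BWH25}, which says that the existence of a risometry is a definable condition.

\begin{corollary}\label{cor:definable}
For colorings $\chi,\chi'$ of $K^n$, the following are equivalent:
\begin{enumerate}
\item Some risometry of $K^n$ takes $\chi$ to $\chi'$.
\item We have $(\chi,x)\equiv^\infty_{5n}(\chi',y)$ for some $x$ and $y$.
\item Some risometry of $K^n$ definable without the valuation takes $\chi$ to $\chi'$.
\end{enumerate}
\end{corollary}

\subsection{Consequences over the Real Numbers}\label{ss:real}
Recall that, by polynomial boundedness, a definable real function tending to $0$ as $s\to0^+$ is smaller than $s^\alpha$ near $0$ for some $\alpha>0$. Also, a definable risometric map $\varphi$ has $\Lip(\varphi-\id)\in\m$, since this constant is the supremum of a definable subset of $\m$.

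\begin{proof}[Proof of Theorem \ref{thm:B}]
Winning the game on $X_a,X_b$ with tolerance $\varepsilon$ is a first-order condition on $(a,b,\varepsilon)$. Suppose that it holds in a model of $T_{\rm conv}$ with $\varepsilon\in\m$. Apply Corollary \ref{cor:definable} in a spherically complete elementary extension. We find that, for some family $\mathcal F$ definable over $\RR$, the following formula holds:
$$\text{``some member of $\mathcal F$ is a risometry taking $X_a$ to $X_b$''.}$$
By compactness, finitely many families suffice for all models and all such $(a,b,\varepsilon)$. Let $\mathcal F$ be their union.

Let $\lambda(a,b)$ be the infimum of $1$ and of the numbers $\Lip(\varphi-\id)$, over the bijections $\varphi\in\mathcal F$ taking $X_a$ to $X_b$. Let $\mu(\varepsilon)$ be the supremum of $\lambda(a,b)$ over the pairs for which the game is won with tolerance $\varepsilon$. Then $\mu(\varepsilon)\in\m$ for positive $\varepsilon\in\m$. So the real function $\mu$ tends to $0$, and $\mu(\varepsilon)<\varepsilon^\alpha$ for small $\varepsilon$.
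\end{proof}

\begin{theorem}\label{thm:germs}
Let $\chi,\chi'$ be definable colorings of $\RR^n$. The following are equivalent:
\begin{enumerate}
\item Over $K$ we have $(\chi,\m^n,0)\cong(\chi',\m^n,0)$.
\item Some germ of homeomorphism strictly tangent to the identity takes $\chi$ to $\chi'$.
\item There is a germ as in (2) that is definable.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (2). Assume (2). Consider the real game of $5n$ rounds that starts from $x_0=y_0=0$, with the first player confined to the Euclidean ball of radius $\rho$. The infimum of the tolerances with which the second player wins is definable in $\rho$. It tends to $0$, because the second player can answer with the homeomorphism or its inverse. So it lies in $\m$ for positive $\rho\in\m$. Taking $\rho=\sqrt r$ gives $(\chi,0)\equiv^r_{5n}(\chi',0)$ for every positive $r\in\m$. Theorem \ref{thm:game} and Lemma \ref{lem:glue}(2) give (1).

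Assume (1), and give the origin a color of its own in both colorings. Fix a positive $t\in\m$. Theorem \ref{thm:game}(1) gives a definable color-preserving risometric map on the Euclidean ball $|x|\le3t$. It belongs to a family definable over $\RR$. The infimum of $\Lip(\varphi-\id)$ on $|x|\le3s$, over the members $\varphi$ that preserve colors there, is infinitesimal at $s=t$, so it tends to $0$ as $s\to0^+$ in $\RR$. Definable choice now gives a real definable map $u(x,s)$, for $|x|\le3s$ and small $s>0$, such that
$$\chi'(x+u(x,s))=\chi(x),\qquad u(0,s)=0,\qquad\varepsilon(s):=\Lip u(\cdot,s)\to0.$$

We claim that
$$L(x,s)=\limsup_{s'\to s}\frac{|u(x,s')-u(x,s)|}{|s'-s|}$$
tends to $0$ with $s$, uniformly for $|x|\le2s$. Otherwise there are $c>0$ and a definable curve $x(s)$ with $|x(s)|\le2s$ and $L(x(s),s)\ge c$ for all small $s$. Put $w(s)=u(x(s),s)$, so that $|w(s)|\le2s\varepsilon(s)$. By o-minimality, $x$, $w$ and $\varepsilon$ are $C^1$ for small $s$, the derivative $\dot x$ is bounded, and $\dot w\to0$. The inequality
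$$|u(x(s),s')-u(x(s),s)|\le|w(s')-w(s)|+\varepsilon(s')|x(s')-x(s)|$$
gives $L(x(s),s)\le|\dot w(s)|+\varepsilon(s)|\dot x(s)|\to0$, a contradiction.

Put $\varphi(x)=x+u(x,|x|)$ and $\varphi(0)=0$. This map is definable and preserves colors. The pointwise Lipschitz constant of $\varphi-\id$ is $0$ at the origin and at most $\varepsilon(|x|)+L(x,|x|)$ elsewhere. Since Euclidean balls are convex, $\varphi$ is a germ of homeomorphism strictly tangent to the identity.
\end{proof}

\section{Complex Algebraic Sets and Initial Terms of Arcs}

From now on the structure is the semialgebraic one, $K=\RR(\!(t^\QQ)\!)$, and $\KK=K[i]=\CC(\!(t^\QQ)\!)$. We identify $\KK^n$ with $K^{2n}$ and call a vector \emph{bounded} if it is $O(1)$. A \emph{variety} is a Zariski closed subset of $\KK^n$ of pure dimension. The empty set counts as a variety of every dimension. Our aim is to remove the alternation of moves from Theorem \ref{thm:game} for varieties.

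\subsection{Reductions of Configuration Spaces}
For $Z\subset\KK^M$, let $\overline Z\subset\CC^M$ be the set of residues of its bounded points. We recall a standard fact.

\begin{lemma}\label{lem:reduction}
Let $Z\subset\KK^M$ be a variety of dimension $d$ and degree at most $\Delta$. Then $\overline Z$ is empty or Zariski closed of pure dimension $d$ and degree at most $\Delta$. Let $H$ be obtained by fixing $N$ coordinates at bounded values. If $\dim(\overline Z\cap\overline H)\le d-N$, then $\overline{Z\cap H}=\overline Z\cap\overline H$.
\end{lemma}
\begin{proof}
For fixed $M$ and $\Delta$ the statement is first order. By completeness of the theory of algebraically closed valued fields of residue characteristic $0$ \cite{Rob56}, we may work over the formal Puiseux field, with $Z$ and $H$ defined over the fraction field of $A=\CC[[t^{1/q}]]$.

The projective closure of $Z$ over $A$ is flat, so its special fiber has pure dimension $d$ and the degree of $Z$. On a flat $A$-scheme of finite type, each closed point of the special fiber lifts to a point over a finite extension of $A$. This proves the first claim. At a point of $\overline Z\cap\overline H$, each component of the intersection of the closures of $Z$ and $H$ has dimension at least $d+1-N$. It is therefore not contained in the special fiber, and the point lifts to it.
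\end{proof}

\begin{definition}\label{def:frame}
Let $X\subset\KK^n$ be a variety and $B$ a ball. A \emph{frame} $\tau$ of $X$ in $B$ consists of:
\begin{itemize}
\item distinct points $a_1,\dots,a_N\in X$ and a radius $r\in K_{>0}$ with $a_1,\dots,a_N\in D(a_1,r)\subset B$;
\item for $2\le i\le N$, an index $p(i)<i$ and $\rho_i\in K_{>0}$ such that $a_i-a_{p(i)}=O(\rho_i)$ and $\rho_i=O(a_i-a_j)$ for all $j<i$.
\end{itemize}
The frame defines an affine automorphism of $(\KK^n)^N$ and a reduction of $X^N$:
$$\kappa_\tau(b)=\Big(\frac{b_1-a_1}r,\frac{b_2-b_{p(2)}}{\rho_2},\dots,\frac{b_N-b_{p(N)}}{\rho_N}\Big),\qquad Z_\tau(X)=\overline{\kappa_\tau(X^N)}\subset(\CC^n)^N.$$
We let $V(X,B)\subset\CC^n$ be the linear subspace of those $v$ such that, for every frame $\tau$ of $X$ in $B$, the set $Z_\tau(X)$ is invariant under translation by $(\CC v)^N$.
\end{definition}

The data $p(i)$ and $\rho_i$ always exist: take the nearest earlier point and its distance. Finitely many frames suffice to cut out $V(X,B)$, so $V(X,B)=V(X,D)$ for all large closed balls $D\subset B$.

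For $b\in(\KK^n)^N$ with $b_1\in D(a_1,r)$, we have
\begin{equation}\label{eq:shape}
b_i-b_j\sim a_i-a_j\ \text{ for all } i,j\iff\kappa_\tau(b)_i-\kappa_\tau(a)_i=o(1)\ \text{ for all } i\ge2.
\end{equation}
The implication from left to right is clear. For the converse put $u=b-a$ and use induction on $i$. For $j<i$ we get $u_i-u_j=o(\rho_i)+o(a_{p(i)}-a_j)=o(a_i-a_j)$.

\begin{lemma}\label{lem:V}
Let $X,Y\subset\KK^n$ be varieties of dimension $e$, let $B$ be a ball, and let $B'$ be a translate of $B$.
\begin{enumerate}
\item If $X$ is $v$-trivial on $B$, then $v\in V(X,B)$.
\item There is a finite set $F\subset X\cap B$ such that the existence of a risometric map $F\to Y\cap B'$ implies $V(Y,B')\subset V(X,B)$. The set $F$ does not depend on $B'$.
\item Suppose that the last basis vector $\mathbf e_n$ lies in $V(X,B)$, and let $\pi$ be the last coordinate. Let $\tau$ be a frame in $B$ with $\pi(a_i-a_j)=o(a_i-a_j)$ for all $i,j$, and let $s\in\pi(D(a_1,r))$. Then there are $b_1,\dots,b_N\in X\cap\pi^{-1}(s)$ with
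$$b_i-b_j\sim a_i-a_j,\qquad b_1-a_1=(s-\pi a_1)\mathbf e_n+o(r).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\psi$ be a straightener, and let $b\in X^N$ have $\kappa_\tau(b)$ bounded. Given $\lambda\in\RR^N$, put $u_1=\lambda_1r$ and $u_i=u_{p(i)}+\lambda_i\rho_i$. The points $b'_i=\psi(\psi^{-1}(b_i)+u_iv)$ lie in $X$, and $\res\kappa_\tau(b')=\res\kappa_\tau(b)+(\lambda_iv)_i$. So the Zariski closed set $Z_\tau(X)$ is invariant under $(\RR v)^N$, and hence under $(\CC v)^N$.

(2) Take finitely many frames $\tau$ that cut out $V(X,B)$. For each, choose finitely many points of $Z_\tau(X)$ such that a polynomial of degree at most $(\deg Y)^N$ vanishing at them vanishes on $Z_\tau(X)$. Write these points as $\res\kappa_\tau(b)$ with $b\in X^N$. Let $F$ consist of the points of the frames and the entries of the tuples $b$.

A risometric map $\iota\colon F\to Y\cap B'$ sends $\tau$ to a frame $\iota\tau$ of $Y$ in $B'$, with the same $r$, $p(i)$ and $\rho_i$, and $\res\kappa_{\iota\tau}(\iota b)=\res\kappa_\tau(b)$. The set $Z_{\iota\tau}(Y)$ is cut out by polynomials of degree at most $(\deg Y)^N$, so it contains $Z_\tau(X)$. Both have pure dimension $eN$, so $Z_\tau(X)$ is a union of components of $Z_{\iota\tau}(Y)$. For $v\in V(Y,B')$, the connected group $(\CC v)^N$ preserves each of these components.

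(3) Put $c=(s-\pi a_1)/r$. The map $\kappa_\tau$ sends $\pi^{-1}(s)^N$ to the subspace $H$ given by $\pi z_1=c$ and $\pi z_i=0$ for $i\ge2$. Since $Z_\tau(X)$ is invariant under $(\CC\mathbf e_n)^N$, it meets $\overline H$ in dimension $eN-N$. This intersection contains the residue of $\kappa_\tau(a)+(c\,\mathbf e_n,0,\dots,0)$. Lift this point by Lemma \ref{lem:reduction} and apply \eqref{eq:shape}.
\end{proof}

\subsection{From Finite Configurations to Risometries}
Write $(X,B)\leftrightarrow(Y,B')$ if every finite subset of $X\cap B$ admits a risometric map to $Y\cap B'$, and every finite subset of $Y\cap B'$ admits one to $X\cap B$.

\begin{theorem}\label{thm:finite}
Let $X,Y\subset\KK^n$ be varieties of the same dimension $e$, let $B$ be a ball, and let $B'$ be a translate of $B$. If $(X,B)\leftrightarrow(Y,B')$, then $(X,B)\cong(Y,B')$.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. By Lemma \ref{lem:V}(2), $V(X,B)=V(Y,B')$.

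\emph{Step 1: straightening.} This step concerns $X$ alone. Let $0\ne v\in V(X,B)$. After a $\CC$-linear change of coordinates, $v=\mathbf e_n$. Write $B=B_0\times B_1\subset\KK^{n-1}\times\KK$ and $X_s=\{z\mid(z,s)\in X\}$, and fix $x_0=(z_0,s_0)\in B$. We claim that
\begin{equation}\label{eq:straight}
(X,B)\cong(X_{s_0}\times\KK,B).
\end{equation}

No component of $X$ that meets $B$ lies in a fiber of $\pi$. Otherwise, for a frame consisting of one of its points, its reduction would give a component of $Z_\tau(X)$ that is not invariant under $\CC\mathbf e_n$. So on $B_0$, each $X_s$ with $s\in B_1$ agrees with a variety of dimension $e-1$.

Let $s\ne s'$ lie in $B_1$. Lemma \ref{lem:V}(3) gives $(X_s,C)\leftrightarrow(X_{s'},C)$ for each open ball $C\subset B_0$ of radius $|s-s'|$. By induction and gluing, there is a risometry $g_{s,s'}$ of $B_0$ taking $X_s$ to $X_{s'}$, with $g_{s,s'}(z)-z=o(s-s')$ for all $z$. Put $g_{s,s}=\id$.

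Let $G$ be the group of risometries preserving $X_{s_0}\times\KK$. Let $Q\subset B$ be a closed Euclidean ball of radius $\rho$ centered at $x_0$. For $(z,s)\in Q$ put
$$\cR(z,s)=G\cdot\{(\hat z,s_0)\mid\hat z-z=o(\rho)\ \text{ and }\ (X_s,z)\equiv^\rho_{10(n-1)}(X_{s_0},\hat z)\}.$$
By Theorem \ref{thm:game}, this is a halo, and $\cR(z,s)$ is the orbit of $(g_{s,s_0}(z),s)$. It is pairwise solvable: for $(z,s)$ and $(z',s')$, use the points
$$\big(g_{s,s_0}(z),s\big)\quad\text{and}\quad\big(g_{s,s_0}(g_{s',s}(z')),s'\big).$$
Theorem \ref{thm:selection} gives a risometric selection. After composing with an element of $G$, it fixes $x_0$. Lemma \ref{lem:glue}(2) now gives \eqref{eq:straight}.

Together with Lemmas \ref{lem:W} and \ref{lem:V}(1), this shows that for every closed ball $D$:
\begin{equation}\label{eq:VW}
V(X,D)\ne0\iff W(D)\ne0,
\end{equation}
where $W$ refers to the coloring $X$.

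\emph{Step 2: the case $V(X,B)\ne0$.} Choose $v$ as above, write $B'=B'_0\times B'_1$, and fix $s'_0\in B'_1$. A finite subset of $X\cap B\cap\pi^{-1}(s_0)$ maps risometrically into $Y\cap B'$. By Lemma \ref{lem:V}(3), its image can be moved risometrically into $Y\cap B'\cap\pi^{-1}(s'_0)$. By symmetry, $(X_{s_0},B_0)\leftrightarrow(Y_{s'_0},B'_0)$. These slices are risometric by induction, and \eqref{eq:straight} for $X$ and for $Y$ finishes this case.

\emph{Step 3: matching two centers.} By Theorem \ref{thm:tstrat} and Lemma \ref{lem:V}(1), some finite set $S$ meets every ball $C$ with $V(X,C)=0$. Such a ball also meets $X$. So after replacing each point of $S$ by a nearest point of $X$, we may assume $S\subset X$. Choose $S'\subset Y$ in the same way. We now use a second induction, on the cardinality of $S\cap B$. By Step 2 we may assume $V(X,B)=V(Y,B')=0$.

For $a\in S\cap B$ put
$$\Lambda(a)=\{r\in K_{>0}\mid D(a,r)\subset B\ \text{ and }\ V(X,D(a,r))=0\},$$
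and define $\Lambda(b)$ for $b\in S'\cap B'$ in the same way. We consider only points for which this set is non-empty. There is at least one on each side. Write $a\to b$ if $\Lambda(a)\subset\Lambda(b)$ and, for every $r\in\Lambda(a)$ and every finite $F\subset X\cap B$ containing $a$, some risometric $\iota\colon F\to Y\cap B'$ has $\iota(a)\in D(b,r)$. The same definition applies to any two points under consideration, on either side, and gives a transitive relation.

Every $a$ satisfies $a\to b$ for some $b\in S'\cap B'$. Indeed, given $r$ and $F$, enlarge $F$ by the set that Lemma \ref{lem:V}(2) provides for $D(a,r)$, and choose any risometric $\iota\colon F\to Y\cap B'$. Then $V(Y,D(\iota(a),r))=0$, so this ball contains some $b\in S'$, and $r\in\Lambda(b)$. The set of points $b$ that work for $(r,F)$ is thus finite and non-empty. It decreases as $r$ decreases and $F$ grows, so one $b$ works for all pairs.

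By symmetry, finiteness and transitivity, there are $a\in S\cap B$ and $b\in S'\cap B'$ with $a\to b\to a$. Put $\Lambda=\Lambda(a)=\Lambda(b)$.

Consider an open ball $C=\{x\mid x-a\sim c\}\subset B$ such that $r=o(c)$ for some $r\in\Lambda$. Then $(X,C)\leftrightarrow(Y,C+b-a)$. Since $a\notin C$, the second induction gives
\begin{equation}\label{eq:outer}
(X,C)\cong(Y,C+b-a).
\end{equation}
If $\Lambda$ contains arbitrarily small elements, then Lemma \ref{lem:glue}(2) finishes the proof.

\emph{Step 4: the smallest non-trivial ball.} Otherwise, by \eqref{eq:VW}, the set of $r>0$ with $W(D(a,r))\ne0$ is a non-empty proper initial segment of $K_{>0}$. It is a halo, and it is stable under multiplication by positive units. Its image in the value group is a half-line with an endpoint, so it is the positive part of $r_0\cO$ or of $r_0\m$ for some $r_0$. Lemma \ref{lem:halo}(3) excludes the first possibility. Hence $r_0\in\Lambda$.

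Put $D=D(a,r_0)$ and $D'=D(b,r_0)$. Then $(X,D)\leftrightarrow(Y,D')$, and the balls in \eqref{eq:outer} partition $B\setminus D$. Any risometry $D\to D'$ glues with the risometries \eqref{eq:outer}, so it remains to show that $(X,D)\cong(Y,D')$.

A risometric map from a non-empty subset of $D$ to $D'$ shifts the labels of the residue classes by one vector of $\CC^n$. For a finite non-empty $F\subset X\cap D$, let $\Sigma_F$ be the set of shifts of the risometric maps $F\to Y\cap D'$. It is non-empty. It is also Zariski closed. To see this, take a frame $\tau$ of radius $r_0$ on one image of $F$. By \eqref{eq:shape}, $\Sigma_F$ is a translate of a fiber of $Z_\tau(Y)$ over the last $N-1$ factors.

The sets $\Sigma_F$ decrease as $F$ grows, so their intersection $\Sigma(X,Y)$ is closed and non-empty. Define $\Sigma(Y,X)$ and $\Sigma(X,X)$ in the same way. Shifts add under composition. Hence $\Sigma(X,X)$ is a closed submonoid of $\CC^n$, and therefore a group. Take $w\in\Sigma(X,Y)$ and $w'\in\Sigma(Y,X)$. Then $-(w+w')\in\Sigma(X,X)$, and so $-w\in\Sigma(Y,X)$.

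Consequently $(X,C)\leftrightarrow(Y,C')$ for every residue class $C$ of $D$, where $C'$ is the class of $D'$ whose label is shifted by $w$. If $a\in C$, then $V(X,C)\ne0$ by the choice of $r_0$, and Step 2 applies. If $a\notin C$, the second induction applies. In both cases $(X,C)\cong(Y,C')$, and Lemma \ref{lem:glue}(3) gives $(X,D)\cong(Y,D')$.
\end{proof}

Let $X\subset\CC^n$ be an algebraic set of pure dimension and $x\in X$. Let $B_x$ be the open ball of radius $1$ around $x$ in $\KK^n$. Recall that $\rtsp_x(X)$ is the largest complex subspace along which a risometry of $B_x$ makes $X(\KK)$ translation invariant \cite{BWH25,Mon26}. Lemma \ref{lem:V}(1) and \eqref{eq:straight} give the two inclusions of the following formula.

\begin{corollary}\label{cor:rtsp}
We have $\rtsp_x(X)=V(X(\KK),B_x)$.
\end{corollary}

For a frame consisting of the single point $x$, the reduction $Z_\tau(X(\KK))$ is the reduced tangent cone. The corollary therefore recovers \cite[Theorem 1.2]{Mon26} over $\CC$, and supplies the further conditions that turn it into a characterization.

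\subsection{Proof of Theorem \ref{thm:A}}\label{ss:proofA}
Conditions (3), (4) and (5) are equivalent by Theorem \ref{thm:germs}.

Condition $(A_N)$ is a first-order statement about the algebraically closed valued field of convergent Puiseux series. By model completeness \cite{Rob56}, it is equivalent to the same statement over $\KK$. Hence (3) implies (1).

Assume (1). The tangent cones of $X$ and $Y$ agree, so $\dim X=\dim Y$. For every non-zero $c=o(1)$, the ball $C=\{x\mid x\sim c\}$ satisfies $(X(\KK),C)\leftrightarrow(Y(\KK),C)$. Theorem \ref{thm:finite} and Lemma \ref{lem:glue}(2) give (3).

It remains to bound $N$. The pairs $(X,Y)$ under consideration are parametrized by a set $P$ of coefficient vectors that is constructible over $\QQ$. Let $U_N\subset P$ be the set where $(A_N)$ fails. By quantifier elimination for algebraically closed valued fields, and since the valuation is trivial on $\CC$, the sets $U_N$ are constructible over $\QQ$. They increase with $N$.

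Their union $U$ is semialgebraic. Indeed, by Theorem \ref{thm:game} and Lemma \ref{lem:glue}(2), condition (3) says that $(X,0)\equiv^r_{10n}(Y,0)$ for all positive $r\in\m$. For a coefficient vector $c\in P$, this relation has the form $f(c,r)\in\m$, with $f$ semialgebraic over $\RR$. So (3) says that $f(c,r)\to0$ as $r\to0^+$.

We show by Noetherian induction that, for each irreducible closed subset $Z$ of the coefficient space, $U\cap Z=U_N\cap Z$ for large $N$. If some $U_N\cap Z$ is Zariski dense in $Z$, it contains a non-empty open subset, and we apply induction to the complement. Otherwise $U\cap Z$ is covered by countably many proper closed subsets of $Z$. It is also a finite union of connected real analytic manifolds, and by Baire's theorem each of them lies in one of these closed subsets. Induction applies again. Thus $U=U_{N_0}$ for some $N_0$. This proves that (1) and (2) are equivalent, and that the relation is constructible over $\QQ$.

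Finally, suppose that the coefficients are algebraic. Each $(A_N)$ is decidable by \cite{Rob56}. By Tarski's theorem, so is the existence of a map as in (5) of any given complexity. We search simultaneously for an $N$ at which $(A_N)$ fails and for such a map. Exactly one of the searches terminates.\qed

\section{Examples and Further Questions}

The number of rounds in Theorem \ref{thm:B} depends only on $n$. The number of arcs in Theorem \ref{thm:A} must depend on the degree, already for plane curves.

\begin{example}\label{ex:parity}
Let $h\ge1$. For a word $\omega\in\{0,1\}^h$ put $P_\omega=\sum_{j=1}^h\omega_jx^{j+1}$. Let $X\subset\CC^2$ be the union of all curves $y=P_\omega$ and of the curves $y=P_\omega+x^{h+2}$ with $\sum_j\omega_j$ even. Define $Y$ in the same way with $\sum_j\omega_j$ odd. Then $(A_h)$ holds, but $(A_N)$ fails for $N=3\cdot2^{h-1}$.
\end{example}
\begin{proof}
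A list of $h$ arcs involves at most $h$ words. For each such word $\omega$, there is a position at which no other word of the list first differs from $\omega$. Change the letter of $\omega$ at the earliest such position. This reverses every parity, and it preserves the position and the sign of the first difference between any two words. Move each arc to the corresponding branch of $Y$, keeping its $x$-coordinate. The initial terms of all differences are preserved. By symmetry, $(A_h)$ holds.

Now take one arc with $x=t$ on each branch of $X$. Matching arcs on $Y$ would give a bijection between the branches that preserves the initial terms of the differences of their defining polynomials. A branch has $\omega_j=1$ exactly when its difference with some other branch starts with $x^{j+1}$. The extra term $x^{h+2}$ is detected in the same way. So the bijection would preserve both the word and the extra term, which the parities forbid.
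\end{proof}

The ridge of $X$ at $x$ is the stabilizer, under translations, of the scheme-theoretic tangent cone. It is conjectured in \cite[Conjecture 1.8]{Mon26} that it contains $\rtsp_x(X)$ whenever $X$ is reduced.

\begin{example}\label{ex:ridge}
In $\CC^5$, with coordinates $(x,y,w,z,s)$, consider the reduced surface
$$X=\{w=z=y(x^2-y^2)=0\}\ \cup\ \{x=0,\ w=sy,\ z=y^2\}.$$
The $s$-axis lies in $\rtsp_0(X)$, but not in the ridge of $X$ at $0$.
\end{example}
\begin{proof}
Setting $w=z=0$ maps $X$ bijectively onto $Y=\{w=z=xy(x^2-y^2)=0\}$. This map is risometric on the infinitesimal points of $X(\KK)$. Indeed, on the last component the derivatives of $sy$ and $y^2$ are infinitesimal. Also, a point of that component has $(w,z)=o(y)$ and lies at distance at least $|y|/\sqrt2$ from the other components. So $X$ and $Y$ satisfy the conditions of Theorem \ref{thm:A}. Since $Y$ is invariant along the $s$-axis, this axis lies in $\rtsp_0(X)$.

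The form $sz-yw$ vanishes on $X$, so it lies in the ideal of the tangent cone. If this ideal were invariant under $s\mapsto s+1$, it would contain $z$. Then $z=q$ on $X$ for a polynomial $q$ of order at least $2$. The polynomial $q(x,y,0,0,0)$ vanishes on three lines, so its quadratic part is zero. Restricting to the curve $(0,y,0,y^2,0)\subset X$ then shows that $y^2$ has order at least $3$, a contradiction.
\end{proof}

Example \ref{ex:parity} shows that $N_0$ grows at least logarithmically with the degree. Our proof gives no explicit upper bound.

\begin{question}
For fixed $n$, can $N_0$ be bounded by a polynomial in $\log\delta$?
\end{question}

The exponent in Theorem \ref{thm:B} comes from polynomial boundedness, and we do not know whether any loss is necessary.

\begin{question}
Does Theorem \ref{thm:B} hold with a bound $C\varepsilon$ in place of $\varepsilon^\alpha$, possibly with more rounds?
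\end{question}

\end{document}
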